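\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\renewcommand\d{\partial}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\x{{\bm{x}}}
\newcommand\X{{\bm{X}}}
\newcommand\p{{\bm{p}}}
\newcommand\q{{\bm{q}}}
\newcommand\Q{{\bm{Q}}}
\newcommand\eff{\mathrm{eff}}
\newcommand\K{\mathcal{K}}
\newcommand\inn{\mathrm{in}}
\newcommand\out{\mathrm{out}}

\begin{document}

\title{Exact trimer spectrum of a bilayer Fermi gas at unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We solve the three-body problem in which two atoms confined in
 different parallel layers interact resonantly with a third atom moving
 in three dimensions.  Its integral equation, so far treated numerically
 or in the Born-Oppenheimer approximation, is shown to separate in
 prolate spheroidal coordinates for any mass ratio, angular momentum,
 and binding energy.  Every trimer, including the ground state, is
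 thereby given by a single spheroidal function subject to one additional
 boundary condition.  We prove that each channel contains either no
 trimer or exactly one for every node number, and we obtain the Efimov
 parameter in closed form with an error estimate.  The same solution
 covers two parallel wires.  It also yields a range of scattering
 lengths in which the trimer lies below the atomic and dimer thresholds.
\end{abstract}


\maketitle

\section{Introduction}
Three particles with resonant short-range interactions can form a
geometric sequence of bound states~\cite{Efimov,Naidon}.  The ratio of
successive energies is universal.  In free space, however, the position
of the sequence and the energy of its lowest member depend on
short-distance physics, and atomic trimers decay by recombination.
Nishida showed that both limitations disappear when two $A$ atoms are
held in different layers and share a $B$ atom that moves in three
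dimensions~\cite{Nishida}.  The layer separation $d$ keeps the $A$ atoms
apart and is the only length at resonance.  The resulting stable trimers
make up the phase that he placed at the center of the dilute bilayer
Fermi gas, between the paired superfluids and the dimer condensate.

Only the long-distance part of this three-body problem has been solved
analytically.  The scaling exponents and the critical mass ratios follow
from the scale-invariant case $d=0$ and were found by Nishida and
Tan~\cite{NT2008,NT2011}.  The quantities that involve $d$, namely the
energy levels and the Efimov parameter, were computed numerically at a
few mass ratios for two layers~\cite{Nishida} and two
wires~\cite{NT2011}.  Heavy $A$ atoms have also been studied in the
Born-Oppenheimer approximation~\cite{Yin}, which recently gave an
analytic Efimov parameter for dipolar particles in a single
tube~\cite{Ohishi}.  In free space, exact results exist for shallow
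trimers at a narrow Feshbach resonance~\cite{Gogolin} and for a model
with a three-body hard core~\cite{Fermi}.

In this article, we show that the bilayer and biwire problems are
exactly solvable at unitarity for all mass ratios and at finite $d$.
The integral equation is reduced without approximation to the ordinary
differential equation (\ref{eq:ode}) with the condition
(\ref{eq:exact}).  This reduction gives all levels and wave functions,
and it allows us to count and order the trimers in every channel.  For
shallow trimers it leads to the closed formula (\ref{eq:kappa}) for the
Efimov parameter, which reproduces the five numerical values of
Refs.~\cite{Nishida,NT2011} as shown in Table~\ref{tab:kappa}.  Finally,
we derive its consequences at finite scattering length for the trimer
region of the phase diagram.

\begin{table}[b]
 \caption{Scaling exponent $s_l$ from Eq.~(\ref{eq:s}) and Efimov
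 parameter $\kappa_l$ from Eq.~(\ref{eq:kappa}), evaluated by hand.  The
 last column quotes the numerical results of
 Refs.~\cite{Nishida,NT2011}.  \label{tab:kappa}}
 \begin{ruledtabular}
  \begin{tabular}{lccccc}
   & $m_A/m_B$ & $l$ & $s_l$ & $\kappa_l$ & numerical \\\hline
   bilayer & $6/40$ & 0 & 0.7411 & 0.03107 & 0.0311 \\
   & $1$ & 0 & 0.8278 & 0.08073 & 0.0807 \\
   & $40/6$ & 0 & 1.298 & 0.2308 & 0.231 \\
   & $40/6$ & 1 & 0.26 & $3\times10^{-6}$ & \\
   biwire & $6/40$ & 0 & 0.7241 & 0.1087 & 0.109 \\
   & $40/6$ & 0 & 1.202 & 0.3994 & 0.399 \\
   & $40/6$ & 1 & 1.016 & 0.062 &
  \end{tabular}
 \end{ruledtabular}
\end{table}

We use the zero-range model of Refs.~\cite{Nishida,NT2011} with
$\hbar=1$ and treat layers ($D=2$) and wires ($D=1$) together.  The atom
$A_i$ ($i=1,2$) moves in $D$ dimensions at the transverse position
$\bm{b}_i$, with $d=|\bm{b}_1-\bm{b}_2|$.  There is no tunneling and no
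$A$-$A$ interaction.  The $A$-$B$ contact interaction has the effective
scattering length $a_\eff$, normalized so that the dimer energy is
$E_2=-1/(2m_{AB}a_\eff^2)$ for $a_\eff>0$, where $m_{AB}$ is the reduced
mass.  The masses enter through
\begin{equation}
 u\equiv\frac{m_A}{m_A+m_B},\qquad c\equiv\sqrt{1-u^2}.
\end{equation}
A trimer at rest with energy $E=-k^2/(2m_{AB})$ has the wave function
\begin{equation}\label{eq:psi}
 \psi=\frac{e^{-i\Q\cdot\bm{b}_1}f_1(\p_2)+e^{-i\Q\cdot\bm{b}_2}f_2(\p_1)}
 {p_1^2+p_2^2+2u\,\p_1\!\cdot\p_2+uQ^2+k^2},
\end{equation}
where $\p_i$ is the momentum of $A_i$ and $\Q$ is the transverse
momentum of $B$.  By symmetry we may take $f_1=f$ and $f_2=\sigma f$
with $\sigma=\pm1$.  Here $\sigma=+1$ is the channel called odd parity
in Ref.~\cite{Nishida}.  The contact condition states that the integral
of $e^{i\Q\cdot\bm{b}_1}\psi$ over $\p_1$ and $\sqrt{u}\,\Q$, with its
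linear divergence removed, equals $-2\pi^2f_1(\p_2)/a_\eff$.  This gives
the known equation~\cite{Nishida,NT2011}
\begin{equation}\label{eq:stm}
 \Bigl(\sqrt{c^2p^2+k^2}-\frac1{a_\eff}\Bigr)f(\p)
 =2\sigma\!\int\!d^Dq\,G_{d/\sqrt{u}}(R)\,f(\q),
\end{equation}
where $R^2=p^2+q^2+2u\,\p\cdot\q+k^2$ and
\begin{equation}
 G_\lambda(R)=\frac{e^{-\lambda R}}{4\pi R}\ \ (D=2),\quad
 \frac{K_0(\lambda R)}{2\pi}\ \ (D=1).
\end{equation}
In both cases $G_\lambda$ is the Green's function of
$-\nabla^2+\lambda^2$ in $D+1$ dimensions.

\section{Unitarity limit}
To solve Eq.~(\ref{eq:stm}), we first remove its dimensions by
$\p=(k/c)\x$ and define
\begin{equation}\label{eq:gamma}
 \xi\equiv\sqrt{1+x^2},\quad F\equiv\xi f,\quad
 \gamma\equiv\frac{kd}{c\sqrt{u}},\quad
 \alpha\equiv\frac1{ka_\eff}.
\end{equation}
The energy is then $E=-c^2\gamma^2/(2m_Bd^2)$ and the equation becomes
\begin{align}
 \Bigl(1-\frac\alpha\xi\Bigr)F&=\frac\sigma{c}\,\K F, \label{eq:scaled}\\
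 (\K F)(\x)&\equiv2\int\!\frac{d^Dx'}{\xi'}\,G_\gamma(\rho)\,F(\x'),
\end{align}
with
\begin{equation}\label{eq:rho}
 \begin{split}
  \rho^2&=x^2+x'^2+2u\,\x\cdot\x'+c^2 \\
  &=|\x'+u\x|^2+(c\xi)^2.
 \end{split}
\end{equation}
Since $\rho\geq c\max(\xi,\xi')$, the kernel is bounded and decays
exponentially in both arguments.  Hence $\K$ is a compact self-adjoint
operator for the measure $d^Dx/\xi$, and no three-body boundary
condition is needed.  At unitarity ($\alpha=0$), a trimer exists if and
only if $\sigma c$ is an eigenvalue of $\K$.

The second line of Eq.~(\ref{eq:rho}) identifies $\rho$ as the distance
between the points $(\x',0)$ and $(-u\x,c\xi)$ of an auxiliary
$(D{+}1)$-dimensional space.  We denote its points by $(\X,Z)$ and
consider the field produced by the source $f$ on the plane $Z=0$:
\begin{equation}\label{eq:field}
 \Phi(\X,Z)=2\!\int\!d^Dx'\,
 G_\gamma\bigl(\sqrt{|\X-\x'|^2+Z^2}\bigr)f(\x').
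\end{equation}
For smooth and exponentially decaying $f$, this field decays
exponentially and solves
\begin{equation}\label{eq:neumann}
 (\nabla^2-\gamma^2)\Phi=0\ \ (Z>0),\qquad -\d_Z\Phi|_{Z=0}=f.
\end{equation}
It is the only such solution, because the difference of two solutions
has $\int(|\nabla\Phi|^2+\gamma^2|\Phi|^2)=0$.

We now cover the half space by prolate spheroidal
coordinates~\cite{Flammer},
\begin{equation}
 \X=\x\sqrt{1-\eta^2},\qquad Z=\xi\eta,\qquad 0\leq\eta\leq1.
\end{equation}
The source plane is $\eta=0$, where $\d_\eta=\xi\d_Z$.  The point
$(-u\x,c\xi)$ has the coordinates $-\x$ and $\eta=c$, because
$\sqrt{1-c^2}=u$.  Regarding $\Phi$ as a function of $(\x,\eta)$, we
therefore have
\begin{equation}\label{eq:two}
 F(\x)=-\d_\eta\Phi(\x,0),\qquad (\K F)(\x)=\Phi(-\x,c).
\end{equation}
Thus $\K$ relates the data on two coordinate surfaces at equal $\xi$.
This is the reason why the problem separates.

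Let $Y_l(\X)=(X_1\pm iX_2)^l$ with $l=0,1,2,\dots$ for $D=2$, and
$Y_l(X)=X^l$ with $l=0,1$ for $D=1$.  We set
\begin{equation}
 \beta\equiv l+\frac{D-1}2.
\end{equation}
On the coefficient of $Y_l(\X)$, the Laplacian acts as
$\d_X^2+(2\beta/X)\d_X+\d_Z^2=(L_\xi-L_\eta)/(\xi^2-\eta^2)$, where
$X=|\X|$ and $L_\xi\equiv(\xi^2-1)\d_\xi^2+(2\beta+1)\xi\d_\xi$.
Consequently
\begin{equation}\label{eq:product}
 \Phi=Y_l(\X)\,w(\xi)\,w(\eta)
\end{equation}
satisfies $(\nabla^2-\gamma^2)\Phi=0$ whenever
\begin{equation}\label{eq:ode}
 (\xi^2-1)w''+(2\beta+1)\xi w'
 +\bigl[\beta^2+\nu^2-\gamma^2(\xi^2-1)\bigr]w=0,
\end{equation}
where $\nu^2$ is a separation constant.  This is the spheroidal equation
for $D=2$ and is equivalent to the Mathieu equation for $D=1$.  We take
the solution that is analytic at $\xi=1$ with $w(1)=1$, which is then
analytic for all $\xi>-1$.  The same function is used for both factors
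in Eq.~(\ref{eq:product}).  The product is smooth throughout $Z\geq0$.
Indeed, $\xi=(r_++r_-)/2$ and $\eta=(r_+-r_-)/2$ with
$r_\pm^2=X^2+(Z\pm1)^2$.  Here $r_+\geq1$, while $w(\xi)w(\eta)$ is even
in $r_-$ and hence analytic in $r_-^2$ at the focus $r_-=0$.

The requirement that $w$ decay at $\xi\to\infty$ quantizes $\nu$.  With
$\xi=\cosh t$ and $v=(\sinh t)^\beta w$, Eq.~(\ref{eq:ode}) reads
\begin{equation}\label{eq:radial}
 -v''+Vv=\nu^2v,\quad
 V=\frac{\beta(\beta-1)}{\sinh^2t}+\gamma^2\sinh^2t,
\end{equation}
with $v\sim t^\beta$ at $t\to0$.  Because $V$ is confining, there are
simple eigenvalues $\nu_{nl}^2(\gamma)$, $n=0,1,2,\dots$, whose
eigenfunctions have $n$ nodes and are complete in $L^2(0,\infty)$.  All
eigenvalues are positive.  This is immediate for $\beta=0$, and for
$\beta\geq\frac12$ it follows from $V>-1/(4t^2)$ and Hardy's inequality.
The corresponding $w_{nl}$ decay as $\xi^{-\beta-1/2}e^{-\gamma\xi}$.
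The norm of $Y_l(\x)w(\xi)$ for the measure $d^Dx/\xi$ is proportional
to that of $v$, so that the functions $Y_l(\x)w_{nl}(\xi)$ form a
complete orthogonal basis for this measure.

With $w=w_{nl}$, the field (\ref{eq:product}) is smooth and decays
exponentially.  By uniqueness, it has the form (\ref{eq:field}) with
$f=-\d_Z\Phi|_{Z=0}$.  Using $Y_l(\X)=(1-\eta^2)^{l/2}Y_l(\x)$ in
Eq.~(\ref{eq:two}), we obtain
\begin{equation}
 \begin{split}
  F&=-w'(0)\,Y_l(\x)w(\xi), \\
  \K F&=(-u)^lw(c)\,Y_l(\x)w(\xi).
 \end{split}
\end{equation}
Neither coefficient vanishes.  For $0\leq\eta<1$, Eq.~(\ref{eq:ode}) is
\begin{equation}\label{eq:sign}
 \frac{\bigl[(1-\eta^2)^{\beta+1/2}w'\bigr]'}{(1-\eta^2)^{\beta-1/2}}
 =\bigl[\beta^2+\nu^2+\gamma^2(1-\eta^2)\bigr]w,
\end{equation}
and integrating it downward from $\eta=1$ gives $w>0$ and $w'<0$.  We
have thus diagonalized $\K$ in a complete basis.  Its eigenvalues are
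$(-1)^l\mu_{nl}(\gamma)$ with
\begin{equation}\label{eq:mu}
 \mu_{nl}(\gamma)=-u^l\,\frac{w_{nl}(c)}{w_{nl}'(0)}>0.
\end{equation}

It follows that the trimers at unitarity are precisely the solutions of
\begin{equation}\label{eq:exact}
 c\,w_{nl}'(0)+u^l\,w_{nl}(c)=0,\qquad \sigma=(-1)^l.
\end{equation}
This condition fixes $\gamma$ and hence the energy.  The wave function
is given by Eq.~(\ref{eq:psi}) with $f=Y_l(\x)w_{nl}(\xi)/\xi$.
Equation~(\ref{eq:exact}) resembles Efimov's hyperangular boundary
condition~\cite{Efimov}, but it holds without scale invariance.  At
fixed $\gamma$ the eigenfunctions do not depend on the masses, so that
the operators $\K$ for all mass ratios commute with one differential
operator.  A commutation of this kind is familiar from the work of
Slepian and Pollak on band-limited functions~\cite{Slepian}.

For practical use, $w$ can be represented by Jaff\'e's
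series~\cite{Jaffe,Leaver},
\begin{equation}\label{eq:series}
 w(\xi)\propto\frac{e^{-\gamma\xi}}{(\xi+1)^b}
 \sum_{j\geq0}a_j\Bigl(\frac{\xi-1}{\xi+1}\Bigr)^j,\quad
 b\equiv\beta+\frac12.
\end{equation}
Substitution into Eq.~(\ref{eq:ode}) gives
\begin{equation}
 \begin{split}
  &(j+1)(j+b)(a_{j+1}-a_j)-j(j+b-1)(a_j-a_{j-1}) \\
  &\qquad=\bigl[2\gamma(2j+b)-\nu^2-\tfrac14\bigr]a_j.
 \end{split}
\end{equation}
The eigenvalues $\nu_{nl}^2$ are those for which $a_j$ decays, as
$e^{-4\sqrt{\gamma j}}$ up to a power of $j$.  The series then converges
down to $\xi=0$, and Eq.~(\ref{eq:exact}) becomes
\begin{equation}\label{eq:explicit}
 c\sum_j(-1)^j(\gamma+b+2j)a_j
 =\frac{u^le^{-\gamma c}}{(1+c)^b}\sum_j\Bigl(\frac{c-1}{c+1}\Bigr)^ja_j.
\end{equation}
As a check, the numerical ground state $kd=0.222$ of the bilayer with
$m_A/m_B=40/6$~\cite{NT2011} corresponds to $\gamma=0.482$.  A hand
evaluation gives $\nu_{00}^2+\frac14=1.758$ and
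$a_j=1,\,0.206,\,0.0659,\,0.0260,\dots$, for which both sides of
Eq.~(\ref{eq:explicit}) equal $0.494$.

\section{Number of trimers}
We next determine how many solutions Eq.~(\ref{eq:exact}) has.  By the
min-max principle for Eq.~(\ref{eq:radial}), $\nu_{nl}(\gamma)$ is
continuous in $\gamma$, increases with each of $n$, $l$, and $\gamma$,
and diverges as $n\to\infty$.  For wires, the step from $l=0$ to $l=1$
is the change from a Neumann to a Dirichlet condition.  In addition,
$\nu_{nl}\to0$ as $\gamma\to0$, as seen from $n+1$ slowly varying trial
functions with disjoint supports at large $t$.

Let $\Lambda_l(\nu,\gamma)\equiv-u^lw(c)/w'(0)$ for arbitrary
$\nu,\gamma\geq0$, so that $\mu_{nl}=\Lambda_l(\nu_{nl},\gamma)$.  The
function $S(\theta)=\sin^l\!\theta\,w(\cos\theta)$ on
$0<\theta\leq\pi/2$ obeys $(JS')'=JUS$ with $J=\sin^{D-1}\theta$ and
\begin{equation}
 U=\nu^2+\frac{(D-1)^2}4+\frac{l(l+D-2)}{\sin^2\theta}
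 +\gamma^2\sin^2\theta.
\end{equation}
Since $U\geq0$, both $S$ and $y\equiv S'/S$ are positive.  The only
exception is $\beta=\nu=\gamma=0$, where $S=1$ and $\Lambda_0=\infty$.
With $\theta_u\equiv\arcsin u$, we can write
\begin{equation}\label{eq:Lambda}
 \Lambda_l=\frac{S(\theta_u)}{S'(\pi/2)}
 =\frac1{y(\pi/2)}\exp\Bigl(-\int_{\theta_u}^{\pi/2}\!y\,d\theta\Bigr).
\end{equation}
If $\tilde S$ is a second such function with $\tilde U\geq U$ and
$\tilde l\geq l$, then
\begin{equation}\label{eq:wronskian}
 \bigl[JS\tilde S(\tilde y-y)\bigr]'=J(\tilde U-U)S\tilde S\geq0.
\end{equation}
The bracket tends to zero at $\theta\to0$, except for $D=1$ with
$(l,\tilde l)=(0,1)$, where it tends to one.  Therefore $y$ increases
strictly, and $\Lambda_l$ decreases strictly, with each of $\nu$,
$\gamma$, and $l$.  Moreover, $y'=U-(D-1)y\cot\theta-y^2$ and
$U\geq\nu^2+\gamma^2/2$ on $[\pi/4,\pi/2]$.  Hence $y(\pi/2)\to\infty$
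and $\Lambda_l\to0$ when $\nu$ or $\gamma$ diverges.

Combining the two paragraphs, we find that $\mu_{nl}(\gamma)$ decreases
strictly from $\Lambda_l(0,0)$ to zero as $\gamma$ runs from $0$ to
$\infty$.  The starting value is the same for every $n$.  The channel
$(l,\sigma=(-1)^l)$ therefore contains \emph{exactly one trimer for each
$n=0,1,2,\dots$ if $\Lambda_l(0,0)>c$, and no trimer otherwise}.  For
layers, each level with $l\geq1$ is doubly degenerate because of the two
signs in $Y_l$.  The same monotonicity orders the energies of the
existing trimers as
\begin{equation}
 E_{nl}<E_{n+1,l},\qquad E_{nl}<E_{n,l+1}.
\end{equation}
They accumulate at zero because $\mu_{nl}(\gamma)\to0$ as $n\to\infty$
at fixed $\gamma$.  Each root $\gamma_{nl}$ increases with $m_A/m_B$,
since $S(\theta_u)/c$ does so at fixed $\gamma$.

At $\gamma=0$ and $0\leq\eta\leq1$, the solution is
$w={}_2F_1(\frac{\beta+i\nu}2,\frac{\beta-i\nu}2;\beta+\frac12;1-\eta^2)$.
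Its connection formula at $\eta=0$~\cite{DLMF} gives
\begin{equation}
 \Lambda_l(\nu,0)=\frac{u^l\,\bigl|\Gamma(\frac{\beta+i\nu}2)\bigr|^2}
 {2\sqrt\pi\,\Gamma(\beta+\frac12)}\,
 {}_2F_1\bigl(\tfrac{\beta+i\nu}2,\tfrac{\beta-i\nu}2;\beta+\tfrac12;u^2\bigr).
\end{equation}
When $\Lambda_l(0,0)>c$, there is a unique $s_l>0$ such that
\begin{equation}\label{eq:s}
 \Lambda_l(s_l,0)=c,
\end{equation}
which is the scaling exponent of Refs.~\cite{NT2008,NT2011}.  For $l=0$
the inequality always holds, since $\Lambda_0(0,0)$ is infinite for
wires and exceeds $\Gamma(\frac14)^2/(2\sqrt\pi)>1$ for layers.  For
$l\geq1$, the ratio $\Lambda_l(0,0)/c$ increases from $0$ to $\infty$
with $u$.  There is thus one critical mass ratio, and it increases with
$l$.  For $l=1$ it takes the known values $6.35$ (layers) and $2.06$
(wires), above which an infinite tower was predicted in
Ref.~\cite{NT2011}.  The present argument shows in addition that no
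trimer exists in that channel at or below the critical ratio, and that
the tower is the entire spectrum of the channel above it.

\section{Shallow trimer limit}
We now take $n\to\infty$, or equivalently $\gamma\to0$, in a channel
that contains trimers.  Since $0<\sin^2\theta<1$ for $0<\theta<\pi/2$,
Eq.~(\ref{eq:wronskian}) gives
$\Lambda_l(\sqrt{\nu^2+\gamma^2},0)<\Lambda_l(\nu,\gamma)<\Lambda_l(\nu,0)$.
Every trimer, however deep, therefore satisfies
\begin{equation}\label{eq:nu}
 s_l^2-\gamma^2<\nu^2<s_l^2.
\end{equation}
It remains to quantize Eq.~(\ref{eq:radial}) for $\nu$ near $s_l$.  We
do so by matching the phases reflected from the two ends of the
potential, an idea known from Liouville theory~\cite{Zamolodchikov}.

Define the Pr\"ufer angle by $\tan\vartheta=\nu v/v'$.  It obeys
\begin{equation}\label{eq:pruefer}
 \vartheta'=\nu-\frac{V}\nu\sin^2\vartheta
\end{equation}
and passes upward through a multiple of $\pi$ at each node.  Let
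$\vartheta_\inn$ belong to the regular solution and lie in $(0,\pi)$ at
small $t$.  Let $\vartheta_\out$ belong to the decaying solution and lie
in $(0,\pi)$ at large $t$.  The eigenfunction with $n$ nodes is
characterized by $\vartheta_\inn=\vartheta_\out+n\pi$.

We compare $V$ with $V_\inn=\beta(\beta-1)/\sinh^2t$ and with
$V_\out=\gamma^2e^{2t}/4$.  The regular solution for $V_\inn$ has
$w={}_2F_1(\beta+i\nu,\beta-i\nu;\beta+\frac12;-\sinh^2\frac{t}2)$, so
that $v\propto\mathrm{Re}[\Gamma(i\nu)e^{i\nu t}/\Gamma(\beta+i\nu)]$ at
large $t$~\cite{DLMF}.  Its angle is $\nu t+\phi_\inn+O(e^{-2t})$ with
\begin{equation}
 \phi_\inn=\arg\Gamma(1+i\nu)-\arg\Gamma(\beta+i\nu).
\end{equation}
Here $\arg\Gamma$ is the continuous branch that vanishes on the positive
real axis.  No multiple of $2\pi$ is to be added, by continuity in
$\beta$ from $\beta=1$, where $v\propto\sin\nu t$.  The decaying
solution for $V_\out$ is $K_{i\nu}(z)$ with $z=\gamma e^t/2$.  It is a
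positive multiple of $-\sin[\nu\ln(z/2)-\arg\Gamma(1+i\nu)]+O(z^2)$ at
small $z$~\cite{DLMF}.  Its angle is $\nu t+\phi_\out+O(\gamma^2e^{2t})$
with
\begin{equation}
 \phi_\out=\pi+\nu\ln\frac\gamma4-\arg\Gamma(1+i\nu).
\end{equation}
This branch is fixed by continuity from $\nu\to0$, where $K_0$ has no
node.

Let $T\equiv\ln(1/\gamma)$.  At $t=1$, replacing $V$ by $V_\inn$ changes
$\vartheta_\inn$ by $O(\gamma^2)$, because $w$ is analytic in
$\gamma^2$.  For $t\geq T$ we have $V-V_\out=O(\gamma^2)$ uniformly.
Sturm's comparison with $K_{i\nu'}$, where $\nu'^2=\nu^2\pm O(\gamma^2)$,
then shows that replacing $V$ by $V_\out$ changes $\vartheta_\out(T)$ by
$O(\gamma^2)$.  On $[1,T]$, the integrals of $|V|$, $|V_\inn|$, and
$|V_\out|$ stay bounded, while
\begin{equation}
 \int_1^{T/2}\!|V-V_\inn|\,dt+\int_{T/2}^T\!|V-V_\out|\,dt=O(\gamma).
\end{equation}
Applying Gronwall's inequality to Eq.~(\ref{eq:pruefer}) and matching at
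$t=T/2$, we obtain $\phi_\inn-\phi_\out=n\pi+O(\gamma)$.

With the integer thus fixed, the remainder can be sharpened.  Write the
two comparison solutions as
$\mathrm{Im}[e^{i(\nu t+\phi_\inn)}g_\inn]$ and
$\mathrm{Im}[e^{i(\nu t+\phi_\out)}g_\out]$.  Here $e^{i\nu t}g_\inn$
and $e^{i\nu t}g_\out$ are the complex solutions for which $g_\inn-1$
and $g_\inn'$ are $O(e^{-2t})$, and $g_\out-1$ and $g_\out'$ are
$O(\gamma^2e^{2t})$.  On $[1,T]$, the function
$\varphi=e^{i\nu t}g_\inn g_\out$ satisfies
\begin{equation}
 \begin{split}
  -\varphi''+(V-\nu^2)\varphi
  ={}&(V-V_\inn-V_\out)\varphi \\
  &-2e^{i\nu t}g_\inn'g_\out'=O(\gamma^2).
 \end{split}
\end{equation}
The amplitude of the exact eigenfunction is bounded above and below on
this interval, again by Gronwall's inequality.  Its Wronskian with
$\varphi$ therefore changes only by $O(\gamma^2T)$.  Up to
$O(\gamma^2)$, this Wronskian is a nonzero real multiple of
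$e^{-i\phi_\inn}$ at $t=1$ and of $e^{-i\phi_\out}$ at $t=T$.  Hence
\begin{equation}
 \begin{split}
  &\nu\ln\frac4\gamma+2\arg\Gamma(1+i\nu)-\arg\Gamma(\beta+i\nu) \\
  &\qquad=(n+1)\pi+O(\gamma^2\ln\gamma).
 \end{split}
\end{equation}

By Eq.~(\ref{eq:nu}), $\nu$ may be replaced by $s_l$ within the same
error.  Returning to physical units through Eq.~(\ref{eq:gamma}), we
arrive at
\begin{equation}
 E_{nl}=-\frac{\kappa_l^2\,e^{-2\pi n/s_l}}{2m_{AB}d^2}
 \Bigl[1+O\bigl(ne^{-2\pi n/s_l}\bigr)\Bigr],
\end{equation}
where the Efimov parameter is
\begin{equation}\label{eq:kappa}
 \kappa_l=4c\sqrt{u}\,\exp
 \frac{2\arg\Gamma(1+is_l)-\arg\Gamma(\beta+is_l)-\pi}{s_l}.
\end{equation}
Because $n$ is the node number, $\kappa_l$ is free of the usual
ambiguity by powers of $e^{\pi/s_l}$.  Table~\ref{tab:kappa} shows
agreement with all digits of the published values.  It also shows that
the $l=1$ tower of the bilayer with $m_A/m_B=40/6$, which was not found
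in Ref.~\cite{Nishida}, is extremely shallow.

\section{Finite scattering length}
The diagonal form of $\K$ also constrains the spectrum away from
unitarity.  A trimer must lie below the atom-dimer threshold, so that
$\alpha<1$ and the operator $1-\alpha/\xi$ in Eq.~(\ref{eq:scaled}) is
positive.  Since $\K$ has the sign $(-1)^l$ in each partial wave, the
channels with $\sigma=-(-1)^l$ contain no trimer at any $a_\eff$.  For
$a_\eff<0$ we have $1-\alpha/\xi>1$, and a trimer requires
$c<\mu_{0l}(\gamma)<\Lambda_l(0,0)$.  Therefore, when
$1/a_\eff\leq0$ and the mass ratio does not exceed the critical value
for $l=1$, trimers occur only for $\sigma=+1$ and $l=0$.  This proves
the selection rule observed numerically in Ref.~\cite{Nishida} on that
half of the phase diagram.

Near unitarity, $\alpha/\xi$ is a small bounded perturbation of the
isolated eigenvalue $\mu_{nl}/c$.  To first order,
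Eq.~(\ref{eq:scaled}) gives $\mu_{nl}(\gamma)/c+\alpha\<\xi^{-1}\>=1$.
Each level thus moves as $k=k_{nl}+\chi_{nl}/a_\eff+O(a_\eff^{-2})$,
where $k_{nl}$ is its value at unitarity and
\begin{equation}
 \chi_{nl}=-\Bigl(\frac{d\ln\mu_{nl}}{d\ln\gamma}\Bigr)^{-1}
 \frac{\int_0^\infty v_{nl}^2\,dt/\cosh t}{\int_0^\infty v_{nl}^2\,dt}
\end{equation}
is evaluated at $\gamma=\gamma_{nl}$.  The derivative of $\mu_{nl}$ is
strictly negative by the differential form of Eq.~(\ref{eq:wronskian}),
so that $\chi_{nl}$ is finite and positive.

The energy functional of a zero-range model is linear in the inverse
scattering length~\cite{Tan}.  Using the exact ground state at unitarity
as a trial state, we therefore obtain the bound
\begin{equation}
 E_{00}(a_\eff)\leq-\frac{k_{00}^2+2\chi_{00}k_{00}/a_\eff}{2m_{AB}}
\end{equation}
on the lowest three-body energy at any $a_\eff$.  The right-hand side is
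negative, and for $a_\eff>0$ it is smaller than $2E_2$, throughout the
interval
\begin{equation}\label{eq:window}
 -\frac1{2\chi_{00}}<\frac1{k_{00}a_\eff}
 <\frac{\chi_{00}+\sqrt{\chi_{00}^2+2}}2.
\end{equation}
In this interval the trimer is bound and cannot be converted into two
dimers by an additional $B$ atom at rest.  These are the two conditions
that delimit the dilute trimer Fermi gas in Ref.~\cite{Nishida}, and
Eq.~(\ref{eq:window}) is an inner bound on that region for every mass
ratio.

\section{Conclusions}
We have shown that interlayer and interwire trimers at unitarity are
exactly solvable.  Their integral equation is a boundary value problem
in an auxiliary space that separates in prolate spheroidal coordinates.
All energies and wave functions then follow from Eqs.~(\ref{eq:ode}) and
(\ref{eq:exact}), and the Efimov parameter is given by
Eq.~(\ref{eq:kappa}).  These formulas apply to any mixture, provided
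that the layers are thin compared with $d$.

Our results concern three atoms with one $A$ atom in each layer or wire.
They do not address larger clusters, or the intralayer Efimov trimers
that arise outside the range of mass ratios given in Ref.~\cite{NT2008}.
The phase boundaries at finite density thus remain conjectural.  The
term $\alpha/\xi$ is not diagonal in the spheroidal basis, and the exact
scattering lengths at which the trimers meet the continuum are left
open.  The explicit wave function provides a starting point for that
problem and for the trimer-trimer interaction, which controls the trimer
Fermi gas beyond the dilute limit.

\begin{thebibliography}{99}

\bibitem{Efimov}
 V.~Efimov, Phys.\ Lett.\ B \textbf{33}, 563 (1970).

\bibitem{Naidon}
 P.~Naidon and S.~Endo, Rep.\ Prog.\ Phys.\ \textbf{80}, 056001 (2017).

\bibitem{Nishida}
 Y.~Nishida, \emph{Phases of a bilayer Fermi gas},
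 Phys.\ Rev.\ A \textbf{82}, 011605(R) (2010), arXiv:0906.4584.

\bibitem{NT2008}
 Y.~Nishida and S.~Tan, Phys.\ Rev.\ Lett.\ \textbf{101}, 170401 (2008).

\bibitem{NT2011}
 Y.~Nishida and S.~Tan, Few-Body Syst.\ \textbf{51}, 191 (2011),
 arXiv:1104.2387.

\bibitem{Yin}
 T.~Yin, P.~Zhang, and W.~Zhang, Phys.\ Rev.\ A \textbf{84}, 052727
 (2011), arXiv:1104.4352.

\bibitem{Ohishi}
 Y.~Ohishi, K.~Oi, and S.~Endo, arXiv:2601.19517.

\bibitem{Gogolin}
 A.~O.~Gogolin, C.~Mora, and R.~Egger,
 Phys.\ Rev.\ Lett.\ \textbf{100}, 140404 (2008).

\bibitem{Fermi}
 D.~Fermi, D.~Ferretti, and A.~Teta, arXiv:2306.12157.

\bibitem{Flammer}
 C.~Flammer, \emph{Spheroidal Wave Functions}
 (Stanford University Press, Stanford, 1957).

\bibitem{Slepian}
 D.~Slepian and H.~O.~Pollak, Bell Syst.\ Tech.\ J.\ \textbf{40}, 43
 (1961).

\bibitem{Jaffe}
 G.~Jaff\'e, Z.\ Phys.\ \textbf{87}, 535 (1934).

\bibitem{Leaver}
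 E.~W.~Leaver, J.\ Math.\ Phys.\ \textbf{27}, 1238 (1986).

\bibitem{DLMF}
 \emph{NIST Digital Library of Mathematical Functions},
 Secs.~10.45 and 15.8.

\bibitem{Zamolodchikov}
 A.~B.~Zamolodchikov and Al.~B.~Zamolodchikov,
 Nucl.\ Phys.\ B \textbf{477}, 577 (1996).

\bibitem{Tan}
 S.~Tan, Ann.\ Phys.\ (N.Y.) \textbf{323}, 2952 (2008);
 \textbf{323}, 2971 (2008).

\end{thebibliography}

\end{document}
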